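\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rO}{\mathrm O}
\newcommand{\rU}{\mathrm U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\Hom}{Hom}

\title[Howe Correspondence at an Arbitrary Eigenvalue]
{Lusztig Correspondence and Howe Correspondence at an Arbitrary Eigenvalue}
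\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a symplectic or an orthogonal group over a finite field of odd characteristic.
By a theorem of Pan, the Howe correspondence changes the Lusztig parameter of a character of $G$
only at the eigenvalues $\pm1$.
To every other eigenvalue we attach a higher Weil character, a finite analogue of the endoscopic kernels
of Ginzburg and Jiang, and we decompose it for all ranks and all odd $q$.
Up to conjugation by a similitude and a twist by the sign character, the resulting correspondence is
a unitary or general linear Howe correspondence over an extension field at the chosen eigenvalue,
and the identity at all others.
As a consequence, every cuspidal character of $G$ is obtained from the trivial group by irreducible
theta lifts and twists by linear characters, and the Lusztig parameter away from $\pm1$ can be read off
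from first occurrences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $k=\F_q$ have odd characteristic, let $V$ be a symplectic or an orthogonal space over $k$,
and let $\cE(G(V))$ be the set of irreducible characters of its isometry group.
Lusztig attaches to each member of $\cE(G(V))$ a semisimple class in the dual group and a unipotent
character of its centralizer.
The centralizer is a product over the orbits of eigenvalues under Frobenius and inversion.
The eigenvalues $\pm1$ contribute symbols, and every other orbit contributes a partition.

Pan \cite{Pan19} describes the Howe correspondence for symplectic--orthogonal pairs in these terms.
The correspondence alters one symbol and copies all the partitions.
This also marks the limit of the Weil representation as a way of constructing representations.
It produces the unipotent cuspidal characters \cite{AM93}.
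But starting from the trivial group it reaches only characters with all eigenvalues $\pm1$,
and in a given rank their number is bounded independently of $q$.
The purpose of this article is to show that there is a Howe correspondence at every eigenvalue,
and that together these correspondences reach all irreducible characters.

\subsection{}
An orbit of eigenvalues other than $\pm1$ has even cardinality $d=2m$.
It is given by a regular character $\theta$ of the norm one group of
\[
K=\F_{q^m}\times\F_{q^m}\quad(\text{sign }\eta=+1)\qquad\text{or}\qquad K=\F_{q^{2m}}\quad(\text{sign }\eta=-1),
\]
and its factor in a centralizer is $L_a=\GL_a(q^m)$ or $\rU_a(q^m)$ respectively.
Let $K^a$ denote the space over $k$ underlying the natural module of $L_a$.
The Lusztig correspondence writes each irreducible character of $G(V)$ as
\[
\rho=\rho_{\lambda,\rho_0},\qquad V=K^{|\lambda|}\perp V_0,
\]
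where $\lambda$ is the partition at $\theta$ and $\rho_0\in\cE(G(V_0))$ does not involve $\theta$
(cf.~Subsection~\ref{sub:lusztig}).
Let $[\rho]$ be the set of irreducible characters with the same uniform projection as $\rho$.
It is the orbit of $\rho$ under similitudes and twisting by $\sgn$, and has $1$, $2$ or $4$ elements.

Suppose that one of two spaces $V,V'$ is the orthogonal sum of the other and some $K^j$.
Then $G(V)\times G(V')$ centralizes a nilpotent element of Jordan type $[(d-1)^{\dim V},1^{\dim V'}]$
on a space $K^c$.
The \emph{higher Weil character} $\Omega^\theta_{V,V'}$ is the Fourier coefficient along this element
of the character of least degree of $G(K^c)$ whose only eigenvalue orbit is $\theta$
(cf.~Subsection~\ref{sub:def}).

For two partitions put
\begin{equation}\label{eq:mu}
\begin{gathered}
n_i=\#\{\,n\in\mathbb Z\mid\max(\lambda_{i+1},\lambda'_{i+1})\le n\le\min(\lambda_i,\lambda'_i)\,\},\\
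\mu_{+1}(\lambda,\lambda')=\prod_{i\ge1}n_i,\qquad
\mu_{-1}(\lambda,\lambda')=\begin{cases}1,&\text{if every $n_i$ is odd};\\0,&\text{otherwise}.\end{cases}
\end{gathered}
\end{equation}
These are the multiplicities in the Howe correspondence of unipotent characters for the dual pair
$(L_{|\lambda|},L_{|\lambda'|})$ (cf.~\cite{AMR96} \S5).
Our main result is the following (cf.~Theorem~\ref{thm:main}):

\begin{thm*}
Let $\rho=\rho_{\lambda,\rho_0}\in\cE(G(V))$ and $\rho'=\rho_{\lambda',\rho'_0}\in\cE(G(V'))$.
\begin{itemize}
\item If $\rho\otimes\rho'$ occurs in $\Omega^\theta_{V,V'}$, then $V_0\simeq V'_0$ and $[\rho_0]=[\rho'_0]$.
\item If $V_0\simeq V'_0$ and $[\rho_0]=[\rho'_0]$, then the multiplicities of\/ $\Omega^\theta_{V,V'}$ on
$[\rho]\times[\rho']$ form a square matrix in which every row and every column has sum $\mu_\eta(\lambda,\lambda')$.
\end{itemize}
In particular, $\Omega^\theta_{V,V'}$ is multiplicity free when $\eta=-1$.
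\end{thm*}

There is no condition on the ranks or on the odd prime power $q$.
The ambiguity inside $[\rho']$ is the same as in the main theorems of \cite{Pan19}.
We remove it for odd orthogonal groups (cf.~Remark~\ref{rem:odd}), but not in general.

\subsection{}
The theorem shows that the first occurrence of $\rho$ at $\theta$ is irreducible and removes the first row
of $\lambda$.
Thus all the partitions in the Lusztig parameter are determined by first occurrences
(cf.~Corollary~\ref{cor:first}).
In the other direction, the construction of Adams and Moy extends to all cuspidal characters
(cf.~Theorem~\ref{thm:cusp}):

\begin{thm*}
Every irreducible cuspidal character of a symplectic or an orthogonal group over $k$ ends a chain of
irreducible cuspidal characters which begins with the trivial group, and in which each term is the full theta
lift (classical or higher) of the preceding term or its twist by a linear character.
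\end{thm*}

The kernels can themselves be built from cuspidal representations of general linear groups by parabolic
induction, Fourier coefficients and classical theta lifts (cf.~Proposition~\ref{prop:kernel}).
So the construction uses no $\ell$-adic cohomology, although the proofs do.

\subsection{}
The shape of the kernel comes from automorphic forms.
Such Fourier coefficients appear in the descent of Ginzburg, Rallis and Soudry \cite{GRS11},
in the endoscopic liftings of Ginzburg \cite{Gin08}, and in the generalized doubling method \cite{CFGK19,GS18}.
Jiang \cite{Jia14} conjectures that they add a summand $(\tau,b)$ to an Arthur parameter,
and our theorem is a finite analogue of that conjecture.
Over a finite field the closest work is by Hou \cite{Hou26}.
It concerns representations parabolically induced from a Speh representation of a cuspidal $\tau$ of $\GL_n(q)$,
when $n$ exceeds the rank of the smaller group.
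For $\tau$ not self-dual this is our kernel with $\eta=+1$.
The kernels which create cuspidal characters are those with $\eta=-1$.
For other approaches to the classical correspondence see \cite{MQZ22,MQYZ25}.

We follow the plan of \cite{AMR96} and \cite{Pan19}: find the uniform projection, then use positivity.
The second step is Pan's argument with cells.
For the Weil character the first step is Srinivasan's formula \cite{Sri79}, and the main work here is
to find its counterpart.
As in \cite{Kaw85,Lus92}, a Fourier transform on the Lie algebra reduces the question to a transversal slice.
In the spirit of \cite{MV22}, we identify the relevant part of the slice with the set of triples $(A,B,X)$ such that
\[
XA=BX,\qquad f(0)X^\dagger X=f(A),\qquad f(0)XX^\dagger=f(B),
\]
where $f$ is an even polynomial defining $K$.
Away from the roots of $f$ these equations say that $A$ and $B$ are conjugate.
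At the roots they are the moment map equations of a dual pair over $K$.
These two behaviours give the two halves of the theorem.

\subsection{}
The article is arranged as follows.
Section 2 fixes notation and recalls the Lusztig correspondence.
Section 3 contains two counting lemmas on Green functions.
In Section 4 we define the higher Weil character and prove a formula for its values.
Its uniform projection is computed in Section 5, and the main result is proved in Section 6.
The last section treats first occurrences and cuspidal characters.

\section{Lusztig Series and Uniform Projection}

\subsection{Basic notations}
Fix a nontrivial additive character $\psi$ of $k$.
A \emph{space} is a finite-dimensional $k$-vector space with a nondegenerate form.
Except when we use the classical Howe correspondence, the forms are all alternating or all symmetric.
The adjoint of a linear map $X$ is $X^\dagger$.
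The Lie algebra of $G(V)$ is $\fg(V)$, and $G^0(V)$ is the identity component.

We use one letter for an algebraic group over $k$ and for its rational points.
If $s$ is semisimple, $H^s$ is the identity component of its centralizer in $H$.
For $H$ connected reductive of $k$-rank $n$, put
\[
\epsilon_H=(-1)^n,\qquad\gamma(H)=\epsilon_H\,q^{\dim H/2}.
\]
Let $R_{T,\chi}$ be the Deligne--Lusztig virtual character \cite{DL76}.
For an orthogonal group it is induced from $G^0(V)$.
A class function is \emph{uniform} if it lies in the span of the $R_{T,\chi}$.

A \emph{quadratic algebra} is $K_1=\F_Q\times\F_Q$ (sign $\eta_1=+1$) or $K_1=\F_{Q^2}$ (sign $\eta_1=-1$),
where $\F_Q\supset k$, together with its involution $x\mapsto\bar x$ over $\F_Q$.
Put $g(K_1)=\eta_1Q$.
A nondegenerate hermitian or skew-hermitian $K_1$-module is determined by its rank $n$.
Its isometry group $L_n(K_1)$ is $\GL_n(Q)$ or $\rU_n(Q)$, and
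\begin{equation}\label{eq:gamma}
\gamma(L_n(K_1))=g(K_1)^{n(n-1)/2}(-\eta_1Q^{1/2})^n,\qquad
g(K_1\otimes_{\F_Q}\F_{Q^l})=g(K_1)^l.
\end{equation}

\subsection{Eigenvalues}
Fix a quadratic algebra $K$ of degree $d=2m$ over $k$ and of sign $\eta$.
Write $L_n=L_n(K)$, and let $K^{\mathrm{un}}$ be the group of elements of norm one.
Frobenius and the involution generate an abelian group $\Gamma$ of order $d$ acting on $K$.
Fix a character $\theta$ of $K^{\mathrm{un}}$ which is \emph{regular}, i.e., has trivial stabilizer in $\Gamma$.
By duality of tori, the pairs $(K,\Gamma\theta)$ correspond to the orbits of
$\bar k^\times\smallsetminus\{\pm1\}$ under Frobenius and inversion.

Let $y_0$ generate $\F_{q^m}^\times$.
Put $x=(y_0,-y_0)$ if $\eta=+1$, and $x=\sqrt{y_0}$ if $\eta=-1$.
Then $\bar x=-x$ and $K=k[x]$.
The minimal polynomial $f$ of $x$ is even and separable of degree $d$.
Let $\Sigma\subset\bar k$ be its set of roots, and put $\kappa=f(0)\ne0$.

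A space $W$ with an element $\xi\in\fg(W)$ such that $f(\xi)=0$ is the same thing as a hermitian
(or skew-hermitian) $K$-module with its trace form.
The one of rank $n$ is denoted by $K^n$.
The solutions of $f(\xi)=0$ in $\fg(K^n)$ form a single $G(K^n)$-orbit, with stabilizer $L_n\subset G^0(K^n)$.

\subsection{Lusztig correspondence}\label{sub:lusztig}
A \emph{signed set} is a finite set with a permutation $F$ and a commuting involution $i\mapsto-i$ without
fixed points.
Subsets, orbits and maps are understood to respect both operations.
The set $\Sigma$ is a signed set with one orbit.
So is each orbit in the signed set $I$ of nonzero weights of a rational maximal torus $T\subset G(V)$ on $V\otimes\bar k$.
We have
\[
T=\{\,s\colon I\to\bar k^\times\mid s(Fi)=s(i)^q,\ s(-i)=s(i)^{-1}\,\},
\]
and the Lie algebra $\ft$ has the analogous additive description.
A subset $J\subset I$ gives a direct factor $T_J$.

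A map $\phi\colon J\to\Sigma$ is an element of $\mathrm{Lie}(T_J)$ annihilated by $f$.
It makes $T_J$ a maximal torus of $L_a$, where $a=|J|/d$.
The type $w\in S_a$ of this torus is the permutation induced by $\eta F^m$ on a fibre of $\phi$.
Let $N_\phi\colon T_J\to K^{\mathrm{un}}$ be the determinant over $K$.
It is surjective if $J\ne\emptyset$, and $N_{-\phi}=N_\phi^{-1}$.

Let $\chi$ be a character of $T$.
Two maps from one orbit to $\Sigma$ differ by an element of $\Gamma$.
Since $\theta$ is regular, each orbit $J\subset I$ has at most one map $\phi$ with $\chi|_{T_J}=\theta\circ N_\phi$.
Let $I_\theta$ be the union of the orbits which have one, and let $\phi_\chi\colon I_\theta\to\Sigma$ be the resulting map.
We obtain
\begin{equation}\label{eq:split}
V=K^a\perp V_0,\qquad T=T_w\times T_0,\qquad\chi=(\theta\circ\det)\otimes\chi_0,\qquad w\in S_a.
\end{equation}
The number $a$ is the multiplicity of the eigenvalue attached to $\theta$ in the semisimple element dual to $\chi$.
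An irreducible character is \emph{$\theta$-free} if $a=0$ for its Lusztig series.

\begin{prop}[Lusztig]\label{prop:jordan}
There is a bijection $(\lambda,\rho_0)\mapsto\rho_{\lambda,\rho_0}$ onto $\cE(G(V))$ from the set of pairs in which
$\lambda$ is a partition, $V\simeq K^{|\lambda|}\perp V_0$, and $\rho_0\in\cE(G(V_0))$ is $\theta$-free.
In the notation of \eqref{eq:split} it satisfies
\[
\langle\rho_{\lambda,\rho_0},R_{T,\chi}\rangle=
\begin{cases}\pm\chi^\lambda(w)\langle\rho_0,R_{T_0,\chi_0}\rangle,&\text{if }|\lambda|=a;\\0,&\text{otherwise}.\end{cases}
\]
Here $\chi^\lambda$ is the character of $S_a$, and the sign depends only on $\lambda$ and $V$.
The linear extension of $\rho_0\mapsto\rho_{\lambda,\rho_0}$ sends uniform functions to uniform functions.
\end{prop}

This is the Lusztig correspondence (cf.~\cite{Pan19} \S4.1), applied to both $G(V)$ and $G(V_0)$.
The two centralizers differ by the factor $L_a$, whose unipotent characters are
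$\pm\frac1{a!}\sum_w\chi^\lambda(w)R_{T_w,1}$.
For odd orthogonal groups one uses $G(V)=G^0(V)\times\{\pm1\}$.

\subsection{Uniform sets}
Let $[\rho]$ be the set of irreducible characters having the same multiplicities as $\rho$ in all $R_{T,\chi}$.
By Proposition~\ref{prop:jordan}, $[\rho_{\lambda,\rho_0}]=\{\rho_{\lambda,\rho_1}\mid\rho_1\in[\rho_0]\}$.
Call a subset of a Lusztig series \emph{uniform} if the sum of its members is uniform.

\begin{prop}[Lusztig, Pan]\label{prop:cells}
Let $\rho,\rho'\in\cE(G(V))$.
\begin{enumerate}
\item[(i)] If $[\rho]\ne[\rho']$, there are disjoint uniform sets containing $\rho$ and $\rho'$ respectively.
\item[(ii)] The set $[\rho]$ is the intersection of two uniform sets.
\item[(iii)] The set $[\rho]$ is the orbit of $\rho$ under conjugation by similitudes and, for orthogonal groups,
multiplication by $\sgn$.
\end{enumerate}
\end{prop}
\begin{proof}
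For unipotent characters of symplectic and even orthogonal groups, (i) and (ii) are the properties of cells
given in \cite{Pan19} \S2.6 and \S2.7.
Special odd orthogonal groups have the same unipotent multiplicities as symplectic groups.
For $\GL_n$ and $\rU_n$ every singleton is uniform.
Now take products over the factors of the centralizer, and apply the Lusztig correspondence, which preserves
uniform functions.
For odd orthogonal groups take all extensions from $G^0(V)$.
Part (iii) is the theorem in \cite{Pan22} \S1.1.
\end{proof}

\section{Fourier Transform and Green Functions}

\subsection{The formula of Springer and Kazhdan}
Let $H$ be a product of general linear, unitary, symplectic and special orthogonal groups over extensions of $k$.
Give its Lie algebra $\fh$ the trace form.
We transport the Green functions $Q^H_T$ to nilpotent elements by the Cayley map
$\cay(u)=2(u-1)(u+1)^{-1}$; they satisfy $Q_T^H(-N)=Q_T^H(N)$.
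For an $H$-invariant function $\Phi$ on $\fh$ and $t\in\ft$, put
\[
\widehat\Phi(Y)=\sum_{Y'\in\fh}\psi(\tr YY')\Phi(Y'),\qquad
r_T\Phi(t)=\frac{|T|}{|H_t|}\sum_{N}Q_T^{H_t}(N)\Phi(t+N).
\]
Here $H_t$ is the centralizer of $t$, and $N$ runs over the nilpotent elements of its Lie algebra.

\begin{prop}[Springer, Kazhdan, Letellier]\label{prop:fourier}
We have
\begin{equation}\label{eq:comm}
r_T\widehat\Phi=\frac{\gamma(H)}{\gamma(T)}\,\widehat{r_T\Phi}.
\end{equation}
If $\mathcal O\subset\fh$ is a semisimple orbit with stabilizer $L$ and $u$ is unipotent, then
\begin{equation}\label{eq:orbit}
R_L^H(\mathbf1)(u)=\frac{\gamma(L)}{\gamma(H)}\sum_{\xi\in\mathcal O}\psi(\tr\xi\cay(u)).
\end{equation}
\end{prop}

See \cite{Spr76}, \cite{Kaz77} and \cite{Let05} chapters 6 and 7.
Formula \eqref{eq:comm} involves only maximal tori.
It needs no lower bound on $q$, because the two definitions of the Green functions $Q_T^H$ agree for all $q$
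\cite{Lus90,Sho95}.
Formula \eqref{eq:orbit} follows from the adjoint of \eqref{eq:comm}.
Indeed, averaged over the Weyl group of $L$, the functions $\gamma(T_w)\gamma(L)^{-1}Q^L_{T_w}$ give the delta
function at $0$, and the characters $R^L_{T_w,1}$ give $\mathbf1$.

\subsection{Two counting lemmas}
Put $z_V=2$ if $\dim V$ is odd, and $z_V=1$ otherwise.

\begin{lem}\label{lem:id}
Let $V\simeq V'$ be spaces with maximal tori $T,T'$ and weight sets $I,I'$.
Let $s\in T\times T'$ and $t\in\ft\times\ft'$, regarded as functions on $I\sqcup I'$.
Let $H\times H'$ be their connected common centralizer in $G(V)\times G(V')$.
Let $n(N,N')$ be the number of isometries $Y\colon V\to V'$ which commute with $s$ and $t$ and satisfy $YN=N'Y$.
Then
\[
r_{T\times T'}\,n\,(0)=z_V\,|T|\cdot\#\{\,\sigma\colon I\xrightarrow{\ \sim\ }I'\mid s\sigma=s,\ t\sigma=t\,\}.
\]
\end{lem}
\begin{proof}
Fix an isometry $Y$ commuting with $s$ and $t$.
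By the orthogonality of Green functions (\cite{DL76} theorem 6.9),
\[
\sum_NQ_T^H(N)Q_{T'}^{H'}(YNY^{-1})=\frac{|H|}{|T||T'|}\,\#\{\,h\in H\mid Yh\text{ carries $T$ to }T'\,\}.
\]
Summing over $Y$, we see that the left side of the lemma counts the isometries which commute with $s,t$ and
carry the algebraic torus $T$ to $T'$.
Each of them induces some $\sigma$.
By Lang's theorem, each $\sigma$ is induced by exactly $|T|$ isometries between the sums of the nonzero weight spaces.
In odd dimension the two remaining lines are then isometric by Witt's theorem, in exactly two ways.
\end{proof}

A \emph{matching} $\sigma$ of $w\in S_a$ and $w'\in S_b$ is a bijection from a $w$-stable subset of $\{1,\dots,a\}$
to a $w'$-stable subset of $\{1,\dots,b\}$ which carries $w$ to $w'$.
Let $|\sigma|$ be the size of these subsets, and let $T_\sigma$ be the corresponding factor of $T_w$.

\begin{lem}\label{lem:moment}
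Let $K_1$ be a quadratic algebra with $g=g(K_1)=\eta_1Q$, and let $x_1=-\bar x_1$ be a unit.
Let $W,W'$ be the natural modules of $H=L_a(K_1)$ and $H'=L_b(K_1)$.
On $\fh\times\fh'$ put
\[
\Phi(N,N')=\#\{\,X\in\Hom_{K_1}(W,W')\mid X^\dagger X=x_1N,\ XX^\dagger=x_1N'\,\}.
\]
Then, for maximal tori $T,T'$ of types $w,w'$,
\[
r_{T\times T'}\Phi(0)=g^{ab}\,\frac{\gamma(T\times T')}{\gamma(H\times H')}\sum_\sigma g^{-|\sigma|}|T_\sigma|,
\]
where $\sigma$ runs over the matchings of $w$ and $w'$.
\end{lem}
\begin{proof}
Let $\delta(Y,Y')$ be the $K_1$-rank of $\{X\mid XY=Y'X\}$.
The value $\widehat\Phi(Y,-Y')$ is the Gauss sum of the hermitian form
$X\mapsto\tr(x_1^{-1}X^\dagger(XY-Y'X))$, whose radical has rank $\delta$.
A nondegenerate hermitian line has Gauss sum $g$, and $|K_1|=g^2$.
Hence $\widehat\Phi(Y,-Y')=g^{ab+\delta(Y,Y')}$.
We claim that
\begin{equation}\label{eq:delta}
r_{T\times T'}(g^\delta)(t,t')=\sum_{\sigma:\ t'\sigma=t}\eta_1^{|\sigma|}|T_\sigma|.
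\end{equation}
Both sides are products over the orbits of eigenvalues of $(t,t')$.
By the second formula in \eqref{eq:gamma}, each factor is the case $t=t'=0$ for an extension of $K_1$.
So we may assume $t=t'=0$.

Suppose that $\eta_1=+1$.
On unipotent elements, $Q^\delta$ is the permutation character of $\GL_a(Q)\times\GL_b(Q)$ on $b\times a$ matrices.
The matrices of rank $i$ give the character parabolically induced from the two-sided regular representation
of $\GL_i(Q)$ and the trivial character of $\GL_{a-i}(Q)\times\GL_{b-i}(Q)$.
The Mackey formula for a torus chooses stable subsets of size $i$ on both sides.
The orthogonality argument of Lemma~\ref{lem:id} then gives $|T_\sigma|$ for each matching between them.
This proves \eqref{eq:delta} for $\eta_1=+1$.

Written as a sum over Jordan types, this is an identity of rational functions in $Q$.
Replace $Q$ by $-Q$.
By Ennola duality \cite{Kaw85} the Green polynomials become those of the unitary groups.
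The orders of the maximal tori and of the unipotent centralizers in rank $n$ become $(-1)^n$ times their
unitary counterparts.
These signs cancel on the left and produce $(-1)^{|\sigma|}$ on the right.
This proves the claim.

By \eqref{eq:comm} and Fourier inversion, $r_{T\times T'}\Phi(0)$ is $\gamma(T\times T')/\gamma(H\times H')$
times the mean of $r_{T\times T'}\widehat\Phi$ over $\ft\times\ft'$.
The condition $t'\sigma=t$ holds on a proportion $Q^{-|\sigma|}$ of the pairs, and the lemma follows.
\end{proof}

\section{The Higher Weil Character}

\subsection{Definition}\label{sub:def}
From now on, one of the spaces $V,V'$ is isometric to the orthogonal sum of the other and some $K^j$.
By Witt cancellation,
\begin{equation}\label{eq:witt}
V=K^a\perp V_0,\quad V'=K^b\perp V'_0,\quad\dim V_0=\dim V'_0\quad\Longrightarrow\quad V_0\simeq V'_0.
\end{equation}

Put $r=m-1$.
Let $V[i]=\{v_i\mid v\in V\}$ be a copy of $V$, and define
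\[
\bV=V'\perp\bigoplus_{i=-r}^rV[i],\qquad\langle v_i,v'_{-i}\rangle=(-1)^{r-i}\kappa\,\langle v,v'\rangle\quad(v,v'\in V),
\]
with $V[i]\perp V[l]$ for $i+l\ne0$.
Give $V[i]$ degree $i$ and $V'$ degree $0$.
Let $e\in\fg(\bV)$ send $v_i$ to $v_{i-1}$ and annihilate $V[-r]$ and $V'$.
Let $MU$ be the stabilizer of the filtration $(\bV_{\ge i})$, with unipotent radical $U$ and Levi factor
\[
M=\GL(V)^r\times G(V[0]\perp V').
\]
The Lie algebras of $MU$ and $U$ are $\mathfrak p$ and $\mathfrak u$.
The group $G(V)\times G(V')$ acts diagonally on $\bV$.
It commutes with $e$ and fixes the character $\psi_e(n)=\psi(\tr en)$ of $U$.

We shall see after Proposition~\ref{prop:slice} that $\bV\simeq K^c$ for some $c$.
Let
\[
E_c=\rho_{(c),\mathbf1}\in\cE(G(\bV)).
\]
This is the uniform character $\pm R_{L_c}^{G^0(\bV)}(\theta\circ\det)$, induced to $G(\bV)$ in the orthogonal case.
We define $\Omega=\Omega^\theta_{V,V'}$ to be the character of $G(V)\times G(V')$ on the $(U,\psi_e)$-eigenspace of $E_c$.

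\subsection{Matrix factorizations}
Let $Z$ be the set of $(A,B,X)\in\fg(V)\times\fg(V')\times\Hom(V,V')$ such that
\begin{equation}\label{eq:Z}
XA=BX,\qquad\kappa X^\dagger X=f(A),\qquad\kappa XX^\dagger=f(B).
\end{equation}

\begin{prop}\label{prop:slice}
There is a $G(V)\times G(V')$-equivariant surjection
\[
\{\,\xi\in e+\mathfrak p\mid f(\xi)=0\,\}\longrightarrow Z
\]
whose fibres are free $U$-orbits.
If $\xi$ maps to $(A,B,X)$, then
\begin{gather}
\tr(\xi\cdot(N,N'))=\tr BN'-\tr AN\qquad\text{for }(N,N')\in\fg(V)\times\fg(V'),\label{eq:trace}\\
\det(y-\xi)=f(y)^{\dim V}\,\frac{\det(y-B)}{\det(y-A)}.\label{eq:det}
\end{gather}
If $\xi$ commutes with a semisimple $s\in G(V)\times G(V')$, then \eqref{eq:det} holds on each eigenspace of $s$.
\end{prop}
\begin{proof}
Let $\iota\colon V\to\bV$ be the map $v\mapsto v_r$, and let $\xi\in e+\mathfrak p$.
Then $\iota^\dagger\xi^i\iota=0$ for $i<d-2$, and $\iota^\dagger\xi^{d-2}\iota=\kappa$.
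So $W=\sum_{i=0}^{d-2}\xi^i\iota V$ is nondegenerate of dimension $(d-1)\dim V$.
It contains $\bV_{\ge1}$.
Its orthogonal complement therefore lies in $\bV_{\ge0}$, and it projects isometrically onto $V'$.
Let $\iota'\colon V'\to W^\perp$ be the inverse of this projection, and put $B=\iota'^\dagger\xi\iota'$.

Suppose that $f(\xi)=0$, and consider the block matrix
\[
R(y)=(\iota,\iota')^\dagger(y-\xi)^{-1}(\iota,\iota').
\]
It satisfies $R(y)^\dagger=-R(-y)$, and $fR$ is a polynomial.
Expanding at $y=\infty$, we find $A\in\fg(V)$ and $X\colon V\to V'$ such that
\[
fR_{11}=\kappa(y-A),\qquad fR_{21}=\kappa X,\qquad fR_{12}=-\kappa X^\dagger.
\]
Pairing with $W$ and $W^\perp$ shows that $\xi\iota'=\iota'B-\iota X^\dagger$.
Hence
\[
R_{11}X^\dagger+R_{12}(y-B)=0,\qquad R_{21}X^\dagger+R_{22}(y-B)=1.
\]
The first equation gives $XA=BX$.
The second says that $f(y)-\kappa XX^\dagger$ is divisible on the right by $y-B$, so $\kappa XX^\dagger=f(B)$.

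Next, $\xi^{d-1}\iota-\kappa\iota'X$ has image in $W$.
So there is a monic matrix polynomial $P$ of degree $d-1$ with
\[
\iota P(y)-\kappa\iota'X=(y-\xi)Y(y),
\]
where $Y(y)$ is $\xi^{d-2}\iota$ plus terms involving only $\xi^i\iota$ with $i<d-2$.
Applying $\iota^\dagger(y-\xi)^{-1}$ gives $(y-A)P(y)=f(y)-\kappa X^\dagger X$.
Thus $\kappa X^\dagger X=f(A)$ and $(A,B,X)\in Z$.
We have also shown that $R$ is the first of the two matrices
\[
\frac1{f(y)}\begin{pmatrix}\kappa(y-A)&-\kappa X^\dagger\\ \kappa X&\frac{f(y)-f(B)}{y-B}\end{pmatrix},\qquad
S(y)=\begin{pmatrix}\frac{f(y)-f(A)}{\kappa(y-A)}&X^\dagger\\-X&y-B\end{pmatrix}.
\]

Conversely, let $(A,B,X)\in Z$, and define $R,S$ by these formulas.
Then $RS=1$ by \eqref{eq:Z}.
On $k[y]\otimes(V\oplus V')$, let $\langle p,p'\rangle$ be the coefficient of $y^{-1}$ in the expansion at infinity of
$\langle p(-y),R(y)p'(y)\rangle$.
This form has the same symmetry as that of $V$, and its radical is the image of $S$.
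The quotient $\mathcal V$ is the direct sum of $V'$ and the $y^iV$ for $0\le i\le d-2$.
On $\mathcal V$, multiplication by $y$ is skew-adjoint and is annihilated by $f$.

Filter $\mathcal V$ by giving $y^iV$ degree $r-i$ and $V'$ degree $0$.
The filtration is self-dual, the associated graded space is $\bV$, and $y$ induces $e$ on it.
Since $q$ is odd, there is a filtered isometry $\mathcal V\to\bV$ inducing the identity on the graded space.
These isometries form one free $U$-orbit.
Each of them carries $y$ to an element $\xi$ with invariants $(A,B,X)$.
Each such $\xi$ comes from exactly one of them, namely the one given by $y^iv\mapsto\xi^i\iota v$ and $v'\mapsto\iota'v'$.
This proves the first assertion.

The diagonal block of $\xi$ on $V'$ is $B$.
The sum of its diagonal blocks on the $V[i]$ is $\kappa^{-1}\iota^\dagger\xi^{d-1}\iota=-A$.
This gives \eqref{eq:trace}.
Finally, $S$ is a presentation matrix for $(\bV,\xi)$, and the Schur complement of $y-B$ in $S$ is
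$\kappa^{-1}f(y)(y-A)^{-1}$.
This gives \eqref{eq:det}.
The same holds on each eigenspace of $s$, because $S$ commutes with $s$.
\end{proof}

If $V'=V\perp K^j$, take $A=0$, $B=0\oplus x$ and $X$ the inclusion.
If $V=V'\perp K^j$, take $A=0\oplus x$, $B=0$ and $X$ the projection.
Thus $Z\ne\emptyset$, and $\bV\simeq K^c$ as claimed.

\subsection{The character formula}
Let $s\in G^0(V)\times G^0(V')$ be semisimple, and let $\zeta\in Z^s$.
The order of $s$ is prime to $|U|$.
By Glauberman's lemma, the $s$-fixed points of the fibre over $\zeta$ form one free $U^s$-orbit.
Choose $\xi$ in this orbit.
Let $L_\zeta$ be the centralizer of $\xi$ in $G(\bV)$, and let $\det_\zeta s$ be the determinant of $s$ for the
$K$-structure defined by $\xi$.

\begin{prop}\label{prop:char}
Let $u\in G(V)\times G(V')$ be a unipotent element commuting with $s$, and write $\cay(u)=(N,N')$. Then
\[
\Omega(su)=\sum_{\zeta=(A,B,X)\in Z^s}\frac{\gamma(L_\zeta^s)}{\gamma(M^s)}\,
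\theta(\det\nolimits_\zeta s)\,\psi(\tr BN'-\tr AN).
\]
\end{prop}
\begin{proof}
Let $u_1\in G(\bV)^s$ be unipotent.
The character formula for Lusztig induction (cf.~\cite{DM91} chapter 12) writes $E_c(su_1)$ as a sum over the
$G(\bV)^s$-orbits of solutions of $f(\xi)=0$ in $\fg(\bV)^s$.
Apart from the overall sign $\epsilon=\epsilon_{G^0(\bV)}\epsilon_{L_c}$, the term of $\xi$ is
$\theta(\det_\xi s)R_{L_\xi^s}^{G(\bV)^s}(\mathbf1)(u_1)$.
To keep this sign out of the notation, \emph{in this proposition and in Section 5 we let $E_c$ and $\Omega$ stand
for $\epsilon$ times the characters defined in Subsection~\ref{sub:def}}.
By \eqref{eq:orbit},
\begin{equation}\label{eq:E}
E_c(su_1)=\sum_{\xi\in\fg(\bV)^s,\ f(\xi)=0}\frac{\gamma(L_\xi^s)}{\gamma(G(\bV)^s)}\,
\theta(\det\nolimits_\xi s)\,\psi(\tr\xi\cay(u_1)).
\end{equation}

The semisimple part of each element of $suU$ is $U$-conjugate to $s$.
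Hence
\[
\Omega(su)=\frac1{|U|}\sum_{n\in U}\psi_e(n)^{-1}E_c(sun)=\frac1{|U^s|}\sum_{n\in U^s}\psi_e(n)^{-1}E_c(sun).
\]
The map $n\mapsto Y=\cay(un)-\cay(u)$ is a bijection $U^s\to\mathfrak u^s$.
The components of degree one are related by $Y_1=4(u+1)^{-1}un_1(u+1)^{-1}$.
So $\psi_e(n)=\psi(\tr ehY)$, where $h=(u+2+u^{-1})/4$.
Since $h$ is self-adjoint, the map acting as $h^i$ on $V[i]$ and trivially on $V'$ is an isometry.
It commutes with $s$ and $u$, normalizes $\mathfrak u^s$, and conjugates $eh$ to $e$.
We may therefore replace $eh$ by $e$.

Now insert \eqref{eq:E}.
The average over $Y$ keeps exactly the terms with $\xi\in e+\mathfrak p$.
There are $|U^s|$ of them over each $\zeta\in Z^s$, and $\gamma(G(\bV)^s)=|U^s|\gamma(M^s)$.
The formula follows from \eqref{eq:trace}.
\end{proof}

\section{Uniform Projection of the Higher Weil Character}

\subsection{Restriction to a torus}
Let $T\subset G(V)$ and $T'\subset G(V')$ be rational maximal tori with weight sets $I,I'$.
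For $s\in T\times T'$ put $H=(G(V)\times G(V'))^s$ and
\[
\Omega_{T,T'}(s)=\frac{|T\times T'|}{|H|}\sum_{u\in H\text{ unipotent}}Q^H_{T\times T'}(u)\,\Omega(su).
\]
By the Deligne--Lusztig character formula and Frobenius reciprocity,
\begin{equation}\label{eq:adj}
\langle\Omega,R_{T,\chi}\otimes R_{T',\chi'}\rangle=\langle\Omega_{T,T'},\chi\otimes\chi'\rangle_{T\times T'}.
\end{equation}
A \emph{configuration} $(\sigma,\phi,\phi')$ consists of an isomorphism $\sigma\colon J\to J'$ between subsets
of $I$ and $I'$, and of maps $\phi\colon I\smallsetminus J\to\Sigma$ and $\phi'\colon I'\smallsetminus J'\to\Sigma$.

\begin{prop}\label{prop:torus}
There is a sign $\varepsilon$, depending only on $V$, $V'$ and $f$, such that
\[
\Omega_{T,T'}(s)=\varepsilon z_V\sum_{(\sigma,\phi,\phi'):\ s\sigma=s}
\eta^{|I\smallsetminus J|/d}\,|T_J|\,\theta\bigl(N_{\phi'}(s)N_\phi(s)^{-1}\bigr).
\]
\end{prop}
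\begin{proof}
\emph{Step 1: passage to the Lie algebra.}
By Proposition~\ref{prop:char}, $\Omega(su)$ is the value at $\cay(u)$ of the Fourier transform of an invariant
function on $\fh$.
Apply \eqref{eq:comm} at $0$, and use the evenness of Green functions to replace $-A$ by $A$.
We get
\begin{equation}\label{eq:step1}
\Omega_{T,T'}(s)=\frac{\gamma(H)}{\gamma(T\times T')\gamma(M^s)}
\sum_{t\in\ft\times\ft'}\gamma(L_\zeta^s)\,\theta(\det\nolimits_\zeta s)\,\Lambda(t).
\end{equation}
Here $\Lambda$ is $r_{T\times T'}$ of the function $(A,B)\mapsto\#\{X\mid(A,B,X)\in Z^s\}$,
and $\zeta$ is any point of $Z^s$ for which $(A,B)$ has semisimple part $t$.
We only consider those $t$ for which such a point exists.

The choice of $\zeta$ does not matter, as we now check.
Let $a_\alpha,b_\alpha$ be the multiplicities of the eigenvalue $\alpha$ of $s$ on $V,V'$.
Let $o$ run over the orbits of pairs $(\alpha,\beta)\in\bar k^\times\times\Sigma$ under Frobenius and
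$(\alpha,\beta)\mapsto(\alpha^{-1},-\beta)$.
Each $o$ is the spectrum of a quadratic algebra $K_o$, obtained from $K$ by extending the fixed field.
Write $g_o=g(K_o)=\eta_oQ_o$ and $\gamma_o(n)=\gamma(L_n(K_o))$, so that
\begin{equation}\label{eq:go}
Q_o=q^{|o|/2},\qquad\eta_o=\eta^{|o|/d}.
\end{equation}
Let $a_o,b_o$ be the multiplicities of $(\alpha,\beta)\in o$ as a joint eigenvalue of $(s,t)$ on $V,V'$.
By \eqref{eq:det}, its multiplicity for $(s,\xi)$ on $\bV$ is $a_\alpha+b_o-a_o$.
Since $s$ has determinant $1$ on $V$, we obtain
\begin{equation}\label{eq:L}
\gamma(L_\zeta^s)=\prod_o\gamma_o(a_\alpha+b_o-a_o),\qquad
\det\nolimits_\zeta s=\frac{\det_K(s|V'_1)}{\det_K(s|V_1)}.
\end{equation}
Here $V_1,V'_1$ are the kernels of $f(t)$, with the $K$-structures defined by $t$.

Write $V=V_0\perp V_1$ and $V'=V'_0\perp V'_1$, and decompose the tori and their weight sets accordingly.
Every $X$ commutes with $t$, so $X=X_0\oplus X_1$ and $\Lambda(t)=\Lambda_0\Lambda_1$.

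\emph{Step 2: away from the roots of $f$.}
The maps $f(A)$ and $f(B)$ are invertible on $V_0$ and $V'_0$.
So $X_0$ is bijective, and $V_0\simeq V'_0$ by \eqref{eq:witt}.
Let $p$ be the characteristic polynomial of $t$ on $V_0$.
In $k[y]/(p)$ we can write $f(y)/\kappa=h(y)h(-y)$.
Indeed, at $y=0$ the left side is $1$ modulo the radical and has an even square root.
The rest of the algebra is \'etale quadratic over its even part, so the norm is surjective on units.

The substitution $Y=X_0h(A)^{-1}$ turns the equations \eqref{eq:Z} for $X_0$ into the condition that $Y$ is an
isometry with $YA=BY$.
By Lemma~\ref{lem:id},
\begin{equation}\label{eq:L0}
\Lambda_0=z_V\,|T_0|\cdot\#\{\,\sigma_0\colon I_0\xrightarrow{\ \sim\ }I'_0\mid s\sigma_0=s,\ t\sigma_0=t\,\}.
\end{equation}

\emph{Step 3: at the roots of $f$.}
On $V_1$ and $V'_1$ we have $A=x+N$ and $B=x+N'$, with $N,N'$ nilpotent and $K$-linear.
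Put $x_1=f'(x)/\kappa$.
Then $f(x+N)/\kappa=x_1Nh_1(N)^2$, where $h_1$ is a power series over $K$ with constant term $1$ and
$h_1(N)$ is self-adjoint.
The substitution $Y=X_1h_1(N)^{-1}$ turns \eqref{eq:Z} into
\[
Y^\dagger Y=x_1N,\qquad YY^\dagger=x_1N',
\]
and these two equations imply $YN=N'Y$.
So Lemma~\ref{lem:moment} applies to each $K_o$.
By \eqref{eq:gamma},
\[
\frac{\gamma_o(n+b-a)\,g_o^{ab}}{\gamma_o(a)\gamma_o(b)}=\gamma_o(n)\,g_o^{n(b-a)}\,\eta_o^a.
\]
Together with \eqref{eq:L} this gives
\begin{equation}\label{eq:L1}
\gamma(L_\zeta^s)\Lambda_1=\gamma(T_1\times T'_1)\prod_o\Bigl(\gamma_o(a_\alpha)\,g_o^{a_\alpha(b_o-a_o)}
\sum_{\sigma_o}\eta_o^{a_o-|\sigma_o|}Q_o^{-|\sigma_o|}|T_{\sigma_o}|\Bigr).
\end{equation}

Multiply \eqref{eq:L0} and \eqref{eq:L1}.
The map $\sigma_0$ and the matchings $\sigma_o$ combine to an isomorphism $\sigma\colon J\to J'$ which preserves
$s$ and $t$, and outside $J\sqcup J'$ the values of $t$ lie in $\Sigma$.
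Thus a pair $(t,\sigma)$ is the same as a configuration $(\sigma,\phi,\phi')$ with $s\sigma=s$,
together with an arbitrary element $t|_J\in\mathrm{Lie}(T_J)$.
The differences $b_o-a_o$ do not depend on $t|_J$.
The $q^{|J|/2}$ choices of $t|_J$ cancel the factor
\[
\frac{\gamma(T_1\times T'_1)}{\gamma(T\times T')}\prod_oQ_o^{-|\sigma_o|}=q^{-|J|/2}.
\]
By \eqref{eq:go} and \eqref{eq:L} we have $\prod_o\eta_o^{a_o-|\sigma_o|}=\eta^{|I\smallsetminus J|/d}$ and
$\det_\zeta s=N_{\phi'}(s)N_\phi(s)^{-1}$.
So \eqref{eq:step1} becomes the asserted formula, except that in each term $\varepsilon$ is replaced by
\[
D=\frac{\gamma(H)}{\gamma(M^s)}\prod_o\gamma_o(a_\alpha)\,g_o^{a_\alpha(b_o-a_o)}.
\]

\emph{Step 4: $D$ is a constant sign.}
We have $D=\prod_\fa D_\fa$, where $\fa$ runs over the orbits of $\alpha$ under Frobenius and inversion.
Fix $\fa$, and put $a=a_\alpha$ and $b=b_\alpha$.
Below, $o$ runs over the orbits in $\fa\times\Sigma$.
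The existence of $\sigma_0$ gives $\sum_o|o|(b_o-a_o)=|\fa|(b-a)$.

Suppose that $\alpha\ne\pm1$, and write $|\fa|=2n$.
Then $\fa$ is the spectrum of a quadratic algebra of some sign $\eta_\fa$.
With $g=\eta_\fa q^n$ we have $g_o=g^{|o|/|\fa|}$.
Let $\ell$ be the number of orbits $o$.
By \eqref{eq:gamma},
\[
\prod_og_o^{a(b_o-a_o)}=g^{a(b-a)},\qquad\prod_o\gamma_o(a)=g^{ma(a-1)}\bigl((-1)^\ell q^{nm}\bigr)^a.
\]
The contribution of $\fa$ to $\gamma(M^s)/\gamma(H)$ is $g^{ra^2+ab}$.
Hence $D_\fa=((-1)^\ell\eta_\fa^m)^a$.
Now $\F_{q^n}\otimes\F_{q^m}$ is a product of $\gcd(n,m)$ fields of degree $l=\mathrm{lcm}(n,m)$.
Over each of them lie two orbits $o$ if $\eta_\fa^{l/n}=\eta^{l/m}$, and one otherwise.
So $(-1)^\ell=\eta_\fa^m\eta^n$, and $D_\fa=\eta^{na}$.

Suppose that $\alpha=\pm1$.
There is one orbit $o$, with $K_o=K$ and $b_o-a_o=j=(b-a)/d$.
Let $W,W'$ be the $\alpha$-eigenspaces in $V,V'$, and let $\kappa W$ be $W$ with its form multiplied by $\kappa$.
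The exponent of $q$ in $D_\fa$ is $\frac12(ma^2+a(b-a)-ra^2-ab)=0$.
Therefore
\[
D_\fa=\eta^{a(a-1)/2}(-\eta)^a\,\eta^{aj}\,(-1)^{ar}\,
\epsilon_{G^0(W)}\epsilon_{G^0(W')}\epsilon_{G^0(\kappa W\perp W')}.
\]
For an orthogonal space of dimension $2n$, the sign $\epsilon$ is $(-1)^n$ times the type $\pm1$ of the space.
The type is multiplicative and is unchanged by scaling.
If $a$ is even, the last three signs therefore have product $1$, as they do for symplectic spaces.
So $D_\fa=\eta^{a/2}$.

If $a$ is odd, then $\alpha=1$ and $\dim V$ is odd.
The product of the last three signs is minus the type of $\kappa W\perp W'$.
An isometry inducing $\sigma_0$ shows that $W\perp K^{b_o}\simeq W'\perp K^{a_o}$, and the space $K$ has type $\eta$.
So the type of $\kappa W\perp W'$ is $\eta^j$ times the quadratic character of $-\kappa$.
Thus $D_\fa$ is $\eta^{(a-1)/2}$ times a sign depending only on $f$.

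In all cases $D$ is $\eta^{\dim T}$ times a sign depending only on $f$ and the parity of $\dim V$.
This completes the proof.
\end{proof}

\subsection{Multiplicities of Deligne--Lusztig characters}
Decompose $(T,\chi)$ as in \eqref{eq:split}.
Decompose $(T',\chi')$ likewise, with $V'=K^b\perp V'_0$ and $w'\in S_b$.

\begin{cor}\label{cor:DL}
The inner product $\langle\Omega,R_{T,\chi}\otimes R_{T',\chi'}\rangle$ is zero unless $V_0\simeq V'_0$.
In that case it equals
\[
\varepsilon\,\langle R_{T_0,\chi_0},R_{T'_0,\chi'_0}\rangle_{G(V_0)}
\sum_{|\lambda|=a,\ |\lambda'|=b}\chi^\lambda(w)\chi^{\lambda'}(w')\sum_\nu\eta^{a-|\nu|},
\]
where $\nu$ runs over the partitions such that $\lambda/\nu$ and $\lambda'/\nu$ are horizontal strips.
\end{cor}
\begin{proof}
Insert Proposition~\ref{prop:torus} in \eqref{eq:adj}, and replace $(\sigma,\phi)$ by $(-\sigma,-\phi)$.
A configuration contributes $\varepsilon z_V\eta^{|I\smallsetminus J|/d}$ if $\sigma$ carries $\chi$ to $\chi'$,
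and if $\chi=\theta\circ N_\phi$ and $\chi'=\theta\circ N_{\phi'}$ on the remaining factors.
Otherwise it contributes $0$.

For a contributing configuration, $\phi$ and $\phi'$ are restrictions of $\phi_\chi$ and $\phi_{\chi'}$.
Moreover $\sigma$ is the union of a matching of $w$ and $w'$ and of an isomorphism
$I\smallsetminus I_\theta\to I'\smallsetminus I'_\theta$ carrying $\chi_0$ to $\chi'_0$.
By \eqref{eq:witt}, such an isomorphism exists only if $V_0\simeq V'_0$.
The number of these isomorphisms, multiplied by $z_V$, is $\langle R_{T_0,\chi_0},R_{T'_0,\chi'_0}\rangle$
(cf.~\cite{DL76} theorem 6.8).

The number of matchings of size $i$ is a character of $S_a\times S_b$ evaluated at $(w,w')$.
This character is induced from the two-sided regular representation of $S_i$ and the trivial character of
$S_{a-i}\times S_{b-i}$.
Pieri's rule now gives the formula.
\end{proof}

The conditions on $\nu$ are $\max(\lambda_{i+1},\lambda'_{i+1})\le\nu_i\le\min(\lambda_i,\lambda'_i)$ for all $i$.
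Hence, in the notation of \eqref{eq:mu},
\begin{equation}\label{eq:box}
\sum_\nu\eta^{a-|\nu|}=\pm\mu_\eta(\lambda,\lambda').
\end{equation}

\section{Compatibility with the Lusztig Correspondence}

\subsection{The main result}
From now on $\Omega^\theta_{V,V'}$ is again the genuine character of Subsection~\ref{sub:def}.
Write $m(\rho,\rho')=\langle\Omega^\theta_{V,V'},\rho\otimes\rho'\rangle$.

\begin{thm}\label{thm:main}
Let $q$ be odd, let $\theta$ be regular, and let one of $V,V'$ be the orthogonal sum of the other and some $K^j$.
Let $\rho=\rho_{\lambda,\rho_0}\in\cE(G(V))$ and $\rho'=\rho_{\lambda',\rho'_0}\in\cE(G(V'))$.
\begin{enumerate}
\item[(i)] We have $m(\rho,\rho')=0$ unless $V_0\simeq V'_0$ and $[\rho_0]=[\rho'_0]$.
\item[(ii)] If $V_0\simeq V'_0$ and $[\rho_0]=[\rho'_0]$, then
\[
\sum_{\pi'\in[\rho']}m(\rho,\pi')=\sum_{\pi\in[\rho]}m(\pi,\rho')=\mu_\eta(\lambda,\lambda').
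\]
\end{enumerate}
\end{thm}
\begin{proof}
Consider the virtual character
\[
\Omega^0=\sum_{\lambda,\lambda'}\pm\mu_\eta(\lambda,\lambda')\sum_{\rho_0}\rho_{\lambda,\rho_0}\otimes\rho_{\lambda',\rho_0}.
\]
The outer sum is over the pairs for which $V_0\simeq V'_0$, and the inner sum is over the $\theta$-free
characters of $G(V_0)$.
By Proposition~\ref{prop:jordan}, Corollary~\ref{cor:DL} and \eqref{eq:box}, the signs can be chosen so that
$\Omega^0$ and $\Omega^\theta_{V,V'}$ have the same uniform projection.

Let $C,C'$ be uniform sets of $\theta$-free characters of $G(V_0),G(V'_0)$.
Then $\sum_{\pi\in C,\,\pi'\in C'}\rho_{\lambda,\pi}\otimes\rho_{\lambda',\pi'}$ is uniform.
So its inner products with $\Omega^0$ and $\Omega^\theta_{V,V'}$ agree, and the latter is non-negative.
Therefore
\begin{equation}\label{eq:cells}
\sum_{\pi\in C,\ \pi'\in C'}m(\rho_{\lambda,\pi},\rho_{\lambda',\pi'})=
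\begin{cases}\mu_\eta(\lambda,\lambda')\,|C\cap C'|,&\text{if }V_0\simeq V'_0;\\0,&\text{otherwise}.\end{cases}
\end{equation}
Every term on the left is non-negative, and every irreducible character lies in a uniform set.
So (i) follows from Proposition~\ref{prop:cells}(i).

For (ii), choose $C,C'$ with $C\cap C'=[\rho_0]$.
Uniform sets are unions of classes.
By (i), only the terms with $\pi,\pi'\in[\rho_0]$ survive in \eqref{eq:cells}.
Hence the entries of the square matrix of multiplicities on $[\rho]\times[\rho']$ have sum
$\mu_\eta(\lambda,\lambda')\,|[\rho]|$.

It remains to show that all row sums are equal and that all column sums are equal.
The character $E_c$ is uniform, so $[E_c]=\{E_c\}$.
Thus $E_c$ is fixed by similitudes and by $\sgn$.
If $\dim V$ is even, choose similitudes of $V$ and $V'$ with the same non-square multiplier.
They define a similitude of $\bV$ which normalizes $U$ and fixes $\psi_e$.
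So the multiplicities are unchanged by simultaneous conjugation.
If $\dim V$ is odd, similitudes act by inner automorphisms.
In the orthogonal case, $\sgn$ restricts to $\sgn\otimes\sgn$ because $d-1$ is odd.
So the multiplicities are also unchanged by a simultaneous twist.
By Proposition~\ref{prop:cells}(iii), these symmetries are transitive on $[\rho]$ and on $[\rho']$.
This proves (ii).
\end{proof}

\begin{rem}\label{rem:odd}
The element $(-1,-1)$ acts on $\Omega^\theta_{V,V'}$ by $\theta(-1)^c$.
For an odd orthogonal group the two members of $[\rho']$ have opposite central characters.
So in this case the theorem determines every multiplicity.
The same is true whenever $[\rho]$ is a singleton.
\end{rem}

\begin{exam}
Let $K=\F_{q^2}$ and $G(V)=G(V')=\Sp_2(q)$.
Then $U$ is trivial, and $E_2$ is a character of $\Sp_4(q)$ of degree $(q-1)(q^2+1)$.
We have $\mu_{-1}(\emptyset,\emptyset)=1$ and $\mu_{-1}((1),(1))=0$.
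So every irreducible character of $\Sp_2(q)$ has exactly one partner, of the same degree, except for the
cuspidal character attached to $\theta$, which has none.
This agrees with $q(q^2-1)-(q-1)^2=(q-1)(q^2+1)$.
\end{exam}

\section{Construction of Irreducible Characters}

\subsection{First occurrences}
The \emph{higher theta lift} of $\rho\in\cE(G(V))$ is
\[
\Theta^\theta_{V'}(\rho)=\sum_{\rho'\in\cE(G(V'))}m(\rho,\rho')\,\rho'.
\]
For a partition $\lambda$ put $\lambda^-=(\lambda_2,\lambda_3,\dots)$.

\begin{cor}\label{cor:first}
Let $\rho=\rho_{\lambda,\rho_0}$, and write $V=K^{\lambda_1}\perp V^-$.
\begin{enumerate}
\item[(i)] We have $\Theta^\theta_{V'}(\rho)=0$ if $\dim V'<\dim V^-$.
The lift $\Theta^\theta_{V^-}(\rho)$ is irreducible and belongs to $[\rho_{\lambda^-,\rho_0}]$.
\item[(ii)] There is a unique $\rho^-\in\cE(G(V^-))$ such that $\rho$ occurs in $\Theta^\theta_V(\rho^-)$.
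It occurs once, and it is the only constituent with no nonzero lift at $\theta$ to a space smaller than $V^-$.
\end{enumerate}
\end{cor}
\begin{proof}
The function $\mu_\eta$ is symmetric, and $\mu_\eta(\lambda,\lambda^-)=1$.
If $\mu_\eta(\lambda,\lambda')\ne0$, then $\lambda'\supset\lambda^-$.
With Theorem~\ref{thm:main} this gives (i), and also the existence, uniqueness and multiplicity in (ii).
A constituent of $\Theta^\theta_V(\rho^-)$ has a partition $\lambda'$ with $|\lambda'|=|\lambda|$ and
$(\lambda')^-\subset\lambda^-$.
So either $\lambda'=\lambda$ or $\lambda'_1>\lambda_1$.
In the first case the constituent is $\rho$.
In the second case it lifts to a smaller space by (i).
\end{proof}

Thus the rows of $\lambda$ are the successive drops in dimension, divided by $d$, along the chain of first
occurrences of $\rho$ at $\theta$.
Conversely, (ii) builds every irreducible character from one whose eigenvalues are all $\pm1$.

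\subsection{Cuspidal characters}
Let $\mathrm{st}_n=(n,n-1,\dots,1)$.

\begin{lem}\label{lem:stair}
Suppose that $|\lambda'|=|\mathrm{st}_{n+1}|$.
Then $\mu_{-1}(\mathrm{st}_n,\lambda')=1$ if and only if $\lambda'=\mathrm{st}_{n+1}$.
\end{lem}
\begin{proof}
We have $\mathrm{st}_{n+1}^-=\mathrm{st}_n$, which gives one direction.
Conversely, suppose that all $n_i$ in \eqref{eq:mu} are odd.
Then $\lambda'_{n+2}=0$.
For $i\le n+1$ write $\lambda'_i=n+1-i+e_i$.
Then $e_i\ge-1$ for all $i$, $e_i\le1$ for $i\ge2$, and $\sum e_i=n+1$.
Hence $e_1\ge1$.
For $i\le n$ we have $n_i=2+\min(0,e_i)-\max(0,e_{i+1})$, so $e_i\ge0$ forces $e_{i+1}=1$.
Therefore every $e_i$ equals $1$.
\end{proof}

As usual, the split group $\rO_2^+(q)$ is considered to have no cuspidal characters.

\begin{thm}\label{thm:cusp}
Let $\rho$ be an irreducible cuspidal character of a symplectic or an orthogonal group over $k$.
There are irreducible cuspidal characters $\pi_0,\pi_1,\dots,\pi_l=\rho$ of symplectic or orthogonal groups
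such that $\pi_0$ is the character of the trivial group and each $\pi_{i+1}$ is one of the following:
\begin{itemize}
\item a higher theta lift $\Theta^\theta_{V'}(\pi_i)$ with $\eta=-1$;
\item a full classical theta lift of $\pi_i$;
\item the product of $\pi_i$ and a linear character.
\end{itemize}
\end{thm}
\begin{proof}
By Lusztig's criterion (cf.~\cite{Pan19} \S4.1), a character is cuspidal if and only if its unipotent parameter is
cuspidal and the connected centralizer has no nontrivial central split torus.
Suppose that $\rho$ is not $\theta$-free.
Then $\eta=-1$ and $\rho=\rho_{\mathrm{st}_{n+1},\rho_0}$ for some $n\ge0$.
The character $\rho^-$ of Corollary~\ref{cor:first} lies in $[\rho_{\mathrm{st}_n,\rho_0}]$, so it is cuspidal.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:stair}, $\Theta^\theta_V(\rho^-)=\rho$.
By induction we may therefore assume that all eigenvalues of $\rho$ are $\pm1$.

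This remaining case follows from the classical theory.
Two cuspidal characters which occur together in a Weil character are each other's full theta lifts
(cf.~\cite{AM93} \S2 and \cite{AMR96} \S3).
The unipotent cuspidal character of $\Sp_{2n(n+1)}$ corresponds to unipotent cuspidal characters of orthogonal
groups in dimensions $2n^2$ and $2(n+1)^2$ \cite{AM93}.
Now apply the theorems of \cite{Pan19} \S6.3 and \S7.3.
After a twist by $\sgn$ if necessary, a cuspidal character of an odd orthogonal group is paired with a cuspidal
character of a symplectic group of no larger rank.
A cuspidal character of a symplectic group is paired with one of an even orthogonal group of no larger rank.

For an even orthogonal group of positive rank, a twist by a spinor character ensures that $1$ is an eigenvalue.
Then some member of $[\rho]$ is paired with a cuspidal character of a symplectic group of smaller rank.
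Conjugating both groups by similitudes, we may take this member to be $\rho$ or $\rho\cdot\sgn$.
Induction on the rank finishes the proof.
\end{proof}

\begin{exam}
Let $T$ be the product of the norm one groups of fields $K_1,\dots,K_l$.
Let $\theta_1,\dots,\theta_l$ be regular characters of the factors which belong to distinct eigenvalue orbits.
Adding one copy of $K_i$ at the $i$-th step, we obtain the Deligne--Lusztig discrete series character
\[
\pm R_{T,\theta_1\otimes\cdots\otimes\theta_l}=\Theta^{\theta_l}\circ\cdots\circ\Theta^{\theta_1}(\mathbf1).
\]
\end{exam}

\subsection{Realization of the kernels}
We defined $E_c$ by Lusztig induction.
It also has an elementary description.

\begin{prop}\label{prop:kernel}
\begin{enumerate}
\item[(i)] If $\eta=+1$, let $\tau$ be the cuspidal character of\/ $\GL_m(q)$ attached to $\theta$, and put $n=c$.
If $\eta=-1$ and $c$ is even, let $\tau$ be the cuspidal character of\/ $\GL_d(q)$ attached to the character
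$y\mapsto\theta(y/\bar y)$ of $K^\times$, and put $n=c/2$.
Then $E_c$ is the unique constituent of least degree of the character parabolically induced from
$\tau^{\otimes n}$, and it occurs there once.
\item[(ii)] If $\eta=-1$ and $c$ is odd, then $E_c$ is obtained from the trivial character of\/ $\rO_1$ by one
higher theta lift, whose kernel is as in (i), followed by at most two classical theta lifts.
Each of these lifts has only one irreducible constituent up to isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The induced character is $\pm R_{T,\theta\circ\det}$, where $T$ is a maximally split torus of $L_c$.
By Proposition~\ref{prop:jordan}, its constituents are among the $\rho_{\lambda,\mathbf1}$, and
$\rho_{(c),\mathbf1}$ occurs once.
The degree of $\rho_{\lambda,\mathbf1}$ is $E_c(1)$ times the degree of the unipotent character of $L_c$ labelled by
$\lambda$.
The latter is $1$ only for $\lambda=(c)$.

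(ii) Let $\theta'$ be the product of $\theta$ and the quadratic character of $K^{\mathrm{un}}$.
It is regular, and its eigenvalues are the negatives of those of $\theta$.
Take an orthogonal line $V$ and $V'=V\perp K^c$.
Then $\bV\simeq K^{c+1}$, so the kernel is as in (i).
By Theorem~\ref{thm:main}, $\Theta^{\theta'}_{V'}(\mathbf1)$ is irreducible, with partition $(c)$ at $\theta'$.
By \cite{Pan19} \S7.3, the only constituent of the classical lift of its restriction from $G^0(V')$ to $\Sp_{cd}(q)$
is the symplectic $E_c$.
By \cite{Pan19} \S6.3, the only constituent of the lift of this character to the orthogonal group of $K^c$ is the
orthogonal $E_c$.
\end{proof}

\end{document}
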